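# INVARIANT TORI OF MAXIMAL DIMENSION AND THE WIDTHS OF RESONANCE BANDS IN A CHAIN OF NON-IDENTICAL JOSEPHSON JUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A chain of $N$ non-identical Josephson junctions with a common RLC load is studied analytically at weak coupling. For $N\ge2$, attracting quasiperiodic tori of every dimension up to $N+1$ are shown to exist, and this bound is sharp. In particular, three junctions have stable four-frequency oscillations. The exact order of the width is found for every band of the Arnol'd resonant web: a resonance among $s$ junctions has width of order $\varepsilon^{s-1}$ in the coupling $\varepsilon$ if one of its coefficients is $\pm1$, and of order $\varepsilon^s$ otherwise. Chaotic invariant sets are shown to exist at arbitrarily weak coupling.

## 1. Introduction

Josephson junctions with a common load are a standard example of globally coupled oscillators [1-5]. Identical junctions evolve by Möbius transformations [4,5], and nearly identical ones reduce, after first-order averaging, to the Kuramoto model [2,3]. Strongly non-identical junctions have been studied numerically [6,7]. For three junctions, the Lyapunov charts of Kuznetsov, Sataev, Kuptsov and Sedova [7] show periodic regimes, two- and three-frequency tori, and chaos. The two-frequency tori occupy a web of bands of different widths, bounded by saddle-node bifurcations. The generic picture for three oscillators is described in [8].

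The charts leave open how many independent frequencies the chain can have and what determines the width of a band. We answer both questions for arbitrary $N$. The greatest number of frequencies is $N+1$, so three junctions have a regime absent from the classification in [7]. The widths obey a law that covers all resonances. To our knowledge, both results are new.

Several ingredients are known. A single junction can excite a resonator at a "non-Josephson" frequency [9,1]. We show that a second junction can saturate this instability without phase locking. A periodically driven overdamped junction has no fractional Shapiro steps [10], and our selection rule has the same Möbius origin. Higher-order phase reduction [11] and tree expansions [12] are established methods. The main work here is to prove that the leading coefficient does not cancel for any resonance.

Section 2 gives the equations. Section 3 constructs tori of dimension at most $N$. Sections 4 and 5 treat the resonant web. Section 6 constructs tori of dimension $N+1$, and Sec. 7 deals with chaos.

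## 2. Equations

The dimensionless model is [7]

$$\dot\varphi_n=\eta_n(I-\xi_n\sin\varphi_n-\varepsilon\dot Q),\qquad \ddot Q+\gamma\dot Q+\omega_0^2Q=\frac1N\sum_{n=1}^N\dot\varphi_n. \tag{1}$$

Here $\eta_n>0$ and $\xi_n>0$ are the resistance and critical current of junction $n$ in reference units, and $\omega_0>0$. The normalization of [7] is $\eta_1=\xi_1=1$. We assume $I>\xi_n$ for all $n$. The critical currents are fixed and may be equal or different. Put

$$\nu_n=\sqrt{I^2-\xi_n^2},\qquad \omega_n=\eta_n\nu_n,\qquad \rho_n=(I-\nu_n)/\xi_n\in(0,1).$$

We use $\omega=(\omega_1,\dots,\omega_N)$ as parameters in place of the resistances. Following [2], set $\varphi_n=\Phi_n(\theta_n)$, where $\Phi_n(0)=-\pi/2$ and

$$\Phi_n'(\theta)=\frac{\nu_n}{I-\xi_n\cos\theta}=\sum_{p\in\mathbb Z}\rho_n^{|p|}e^{ip\theta}.$$

With $J=\varepsilon\dot Q$, the junction equations become

$$\dot\theta_n=\omega_n\,[1-JZ_n(\theta_n)],\qquad Z_n(\theta)=(I-\xi_n\cos\theta)/\nu_n^2. \tag{2}$$

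The load converts a harmonic of frequency $x$ in $(\varepsilon/N)\sum\varphi_n$ into a harmonic of $J$ with the factor

$$G(x)=\frac{x^2}{x^2-i\gamma x-\omega_0^2}.$$

For $\gamma>0$ the poles of $G$ lie in the open upper half-plane.

By a *$d$-frequency torus* we mean an embedded, normally attracting invariant torus whose flow is $C^1$-conjugate to a linear flow with $d$ rationally independent frequencies. It has $d$ zero Lyapunov exponents, and the others are negative. The phase space $\mathbb T^N\times\mathbb R^2$ is connected and non-compact, so it contains no closed manifold of its own dimension. Hence always $d\le N+1$.

## 3. Dynamics of junctions with a damped load

We use two classical results.

**(NH)** An invariant torus that carries a translation and is hyperbolic in the normal directions persists under small smooth perturbations, with any prescribed finite smoothness and the same normal stability. Its displacement, with derivatives in the variables and parameters, is of the order of the perturbation [13].

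**(KAM)** Let the components of an analytic map $w$ from a closed ball to $\mathbb R^d$ be linearly independent functions. Then $w(\lambda)$ is Diophantine for almost all $\lambda$. Moreover, there are $r,b>0$ such that, if $\hat w$ is $C^r$-close to $w$ and $\|P\|_{C^r}\le\delta$, the flow $\dot\phi=\hat w(\lambda)+P(\phi,\lambda)$ on $\mathbb T^d$ is $C^1$-conjugate to a Diophantine linear flow outside a set of $\lambda$ of measure $O(\delta^b)$. This is the Whitney-smooth KAM theorem combined with Pyartli's measure estimate [14,15].

We combine them in the following standard way.

**Lemma 1.** *Consider a sufficiently smooth system*

$$\dot\phi=w(y,\lambda)+O(\varepsilon),\qquad \dot y=\varepsilon Y(\phi,y,\lambda)+O(\varepsilon^2),\qquad \phi\in\mathbb T^d .$$

*Suppose that, for $\lambda$ in a ball, the average of $Y$ over $\phi$ has an exponentially stable zero $y(\lambda)$, and that the components of $w(y(\lambda),\lambda)$ are analytic and linearly independent. Then for every small $\varepsilon>0$ there is a $d$-frequency torus for a set of $\lambda$ of positive measure.*

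*Proof.* Choose $\lambda_0$ with a Diophantine frequency vector. Average successively the Taylor coefficients in $(y-y(\lambda_0),\lambda-\lambda_0,\varepsilon)$. This makes the $\phi$-dependent part of the field vanish to arbitrarily high order in these variables. The averaged part has a torus $y=y(\lambda,\varepsilon)$ with frequency $\hat w=w+O(\varepsilon)$.

Rescale the region $|\lambda-\lambda_0|\le\varepsilon$, $|y-y(\lambda,\varepsilon)|\le\varepsilon^2$ to unit size. The time-$1/\varepsilon$ map is then close to the product of a translation and a fixed linear contraction. The $\phi$-dependent part changes it by $O(\varepsilon^M)$, with $M$ as large as we wish. By (NH), applied uniformly over the compact family of translations, there is an attracting torus with flow $\hat w+O(\varepsilon^M)$.

Cut off the error in $\lambda$ and apply (KAM). The exceptional set has measure $O(\varepsilon^{b(M-r)})$. For large $M$ this is less than the volume of the ball $|\lambda-\lambda_0|\le\varepsilon/2$. ∎

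**Theorem 1.** *Fix $\gamma>0$ and $\omega_1$, and let $\varepsilon>0$ be small. For $\omega$ in a given compact set, all solutions of (1) tend to an invariant $N$-torus. It is an $N$-frequency torus outside a set of $(\omega_2,\dots,\omega_N)$ whose measure tends to zero with $\varepsilon$. For each $1\le d<N$, there is a positive-measure set of $(\omega_2,\dots,\omega_N)\in\mathbb R_+^{N-1}$ with a $d$-frequency torus.*

*Proof.* After substitution of $\dot\varphi_n$, the load is a damped oscillator with bounded forcing. So there is an absorbing region independent of small $\varepsilon$. At $\varepsilon=0$ the forced response of the load is a globally attracting graph over $\mathbb T^N$. Now (NH) and (KAM) give the first two claims. On the torus,

$$J=\frac\varepsilon N\sum_j\sum_{p\ne0}G(p\omega_j)\frac{\rho_j^{|p|}}{ip}e^{ip\theta_j}+O(\varepsilon^2).$$

For $n>d$ take distinct primes $q_n$, and put $\omega_n=q_n\omega_1+\varepsilon\sigma_n$ and $y_n=\theta_n-q_n\theta_1$. Since $Z_n$ has only the harmonics $0,\pm1$, averaging over $\theta_1,\dots,\theta_d$ gives the independent equations

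$$\dot y_n=\varepsilon[\sigma_n-\sigma_n^0-\beta_n\sin(y_n-y_n^0)],\qquad \beta_n=\frac{\xi_n\omega_1|G(q_n\omega_1)|\rho_1^{q_n}}{N\nu_n^2}>0,$$

with constants $\sigma_n^0,y_n^0$. They have a stable equilibrium when $|\sigma_n-\sigma_n^0|<\beta_n$. Lemma 1 applies with $\lambda=(\omega_2,\dots,\omega_d,\sigma_{d+1},\dots,\sigma_N)$. ∎

## 4. Widths of the bands of the Arnol'd resonant web

Let $k\in\mathbb Z^N$ be a primitive vector with entries of both signs. Let $S$ be its support, $s=|S|$, and let $k^\perp$ be the hyperplane $k\cdot\Omega=0$. Put

$$m=\begin{cases}s-1,&\text{if } |k_n|=1\text{ for some }n,\\ s,&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Fix $\gamma>0$. For almost every $\Omega\in k^\perp$ with positive entries there is a non-constant analytic $2\pi$-periodic function $f$ with the following property. Fix a vector $u$ with $k\cdot u=1$. There are a constant $c$ and a polynomial $\tau$, $\tau(0)=0$, such that for small $\varepsilon>0$ and all*

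$$\omega=\Omega+(\tau(\varepsilon)+\varepsilon^m\sigma)\,u$$

*in a fixed neighbourhood of $\Omega$:*

1. *If $\min f+c\varepsilon<\sigma<\max f-c\varepsilon$, then $k\cdot\varphi(t)$ is bounded for $t\ge0$ on every solution.*
2. *If $\sigma\notin[\min f-c\varepsilon,\max f+c\varepsilon]$, then $|k\cdot\varphi(t)|$ grows linearly on every solution.*
3. *For a fixed regular value $\sigma$ of $f$ and small $\varepsilon$, each root of $f=\sigma$ gives an invariant $(N-1)$-torus. It is attracting if $f'>0$ at the root and of saddle type if $f'<0$.*

*Thus the band has width $(\max f-\min f)\,\varepsilon^m+O(\varepsilon^{m+1})$. If $m=s-1$, then $f$ is a sinusoid with period $2\pi$.*

**Table 1. Widths of all bands for three junctions.**

| Resonance | Order of the width |
|---|---|
| $\omega_n=q\omega_j$, $q\ge1$ | $\varepsilon$ |
| $p\omega_n=q\omega_j$, coprime $p,q\ge2$ | $\varepsilon^2$ |
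| three terms, some coefficient $\pm1$ | $\varepsilon^2$ |
| three terms, no coefficient $\pm1$ | $\varepsilon^3$ |

We prove the theorem here, except for the non-constancy of $f$, which is proved in Sec. 5.

Almost every $\Omega\in k^\perp$ satisfies a Diophantine condition for all integer vectors outside $\mathbb Zk$. Fix such an $\Omega$. For $\vartheta\in\mathbb T^N$ put $D=\Omega\cdot\partial_\vartheta$ and $\psi=k\cdot\vartheta$. Let $\Pi$ be the projection onto the harmonics in $\mathbb Zk$. Then $D$ is invertible on analytic functions annihilated by $\Pi$.

Give each junction its own coupling weight $\mu_n$, later set to $\varepsilon/N$. We seek motions $\theta=\vartheta+h(\vartheta)$, $\dot\vartheta=\Omega$, at parameter values $\omega=\Omega+F(\psi)$. Equation (2) gives

$$\begin{aligned}Dh_n-F_n&=-(\Omega_n+F_n)\,JZ_n(\vartheta_n+h_n),\qquad \Pi h_n=0,\\ J&=G(-iD)\sum_j\mu_j[\Phi_j(\vartheta_j+h_j)-\vartheta_j].\end{aligned} \tag{3}$$

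These equations determine $h,F,J$ recursively as formal series in $\mu$, with analytic coefficients and no terms of degree zero. Write $\mu^T=\prod_{j\in T}\mu_j$, and let $\tilde F_n$ be $F_n$ minus its mean.

**Lemma 2 (selection rule).** *The series $\tilde F_n$ is divisible by $\mu^{S\setminus\{n\}}$. If $|k_n|\ne1$, it is divisible by $\mu^S$. If $|k_n|=1$, its coefficient at $\mu^{S\setminus\{n\}}$ contains only $e^{\pm i\psi}$.*

*Proof.* If $\mu_j=0$, induction in (3) shows that $J$, and $h_n,F_n$ for $n\ne j$, do not depend on $\vartheta_j$. For $j\in S$, a function of $\psi$ that does not depend on $\vartheta_j$ is constant. This proves the first claim, and the second for $n\notin S$.

Let $n\in S$ and set $\mu_n=0$. Put $H=\vartheta_n+h_n$, denote $\partial/\partial\vartheta_n$ by a prime, and consider the Schwarzian expression

$$\Sigma=\frac{H'''}{H'}-\frac32\Big(\frac{H''}{H'}\Big)^2+\frac12H'^2 .$$

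A variation $\delta H=X(H)$ produces $\delta\Sigma=(X'''+X')(H)\,H'^2$. This vanishes when $X$ is a trigonometric polynomial of degree one. We have $DH=(\Omega_n+F_n)(1-JZ_n(H))$, with $J$ independent of $\vartheta_n$. So only $\tilde F_n(1-JZ_n(H))$ contributes to $D\Sigma$.

Let $E$ be the non-zero term of lowest degree in $\tilde F_n$, if there is one. The identity $\Pi D\Sigma=0$ gives $E'''+E'=0$. Hence $E$ contains only harmonics $e^{il\psi}$ with $|lk_n|=1$, which proves the remaining claims. ∎

Now set $\mu_n=\varepsilon/N$. By Lemma 2, $\tilde F=\varepsilon^mF^*(\psi)+O(\varepsilon^{m+1})$. Define $f=k\cdot F^*$. If $m=s-1$, it contains only $e^{\pm i\psi}$.

The construction remains valid, with the same $F^*$, if $\Omega$ is replaced by a formal series $\Omega_\varepsilon=\Omega+O(\varepsilon)$ with coefficients in $k^\perp$. Choose these coefficients successively so that the mean of $\Omega_\varepsilon+F$ equals $\Omega+\tau(\varepsilon)u$.

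Truncate all series, including the corresponding series for $(Q,\dot Q)$, after order $\varepsilon^m$. Use as coordinates $\vartheta$ and the deviation $z$ of $(Q,\dot Q)$ from its truncated series. The true parameter $\omega$ differs from $\Omega_\varepsilon+F(\psi)$ by $\Delta=\varepsilon^m(\sigma u-F^*(\psi))$. Therefore (1) becomes

$$\begin{aligned}\dot\vartheta&=\Omega_\varepsilon+\Delta+O(\varepsilon|\Delta|+\varepsilon|z|+\varepsilon^{m+1}),\\ \dot z&=Lz+O(|\Delta|+\varepsilon|z|+\varepsilon^{m+1}),\end{aligned}$$

where $L$ is the stable matrix of the load. On every solution, eventually $z=O(\varepsilon^m(1+|\sigma|))$, and then

$$\dot\psi=\varepsilon^m\big[\sigma-f(\psi)+O(\varepsilon(1+|\sigma|))\big]. \tag{4}$$

In case 1, $\dot\psi$ is positive at the global minima of $f$ and negative at the global maxima, so $\psi$ is trapped. In case 2, $\dot\psi$ is bounded away from zero. Since $k\cdot\varphi-\psi$ is bounded, claims 1 and 2 follow.

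For fixed $\sigma$, the attracting $N$-torus has $z=O(\varepsilon^m)$ with derivatives. The time-$\varepsilon^{-m}$ map on it is $C^1$-close to the time-one map of the field $\sigma u-F^*(\psi)$, composed with a translation that preserves $\psi$. Simple roots of $f=\sigma$ are normally hyperbolic tori of this composition, and (NH) gives claim 3.

In the leading part of (4), a stable and a saddle torus merge at each edge of the band. This is the mechanism observed in [7].

## 5. Analysis of the resonant coefficients by their poles

We show that one Fourier coefficient of $f$ is a rational function of $\Omega\in k^\perp$ with a pole at complex frequencies. It is then non-zero at almost all real points.

System (3) is invariant under a simultaneous change of sign of $\vartheta_n,h_n,\Omega_n,F_n,\mu_n$. So we may assume $S=\{1,\dots,s\}$ and $k_n>0$ on $S$. There are two cases.

* **Case I:** some $k_n=1$. Put $K=k$ and $T_n=S\setminus\{n\}$, and consider only those $n$ with $k_n=1$.
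* **Case II:** all $k_n\ge2$. Put $K=lk$ with a large integer $l$, and $T_n=S$ for $n\in S$.

Let $C_n(K)$ be the coefficient of $\mu^{T_n}e^{iK\cdot\vartheta}$ in $F_n$. We must prove that $\sum k_nC_n(K)\not\equiv0$.

### 5.1. Structure of the terms

Expand $Z_j$ and $\Phi_j$ in powers of $h_j$ and iterate (3). Each term of $C_n(K)$ corresponds to a tree with root $n$. Its other vertices are the elements $j\in T_n$, each representing the single occurrence of $\mu_j\Phi_j$. The children of a vertex represent the factors $J$ acting on it.

The root contributes a harmonic $q_0$ of $\vartheta_n$, where $|q_0|$ is at most the number of its children. The other vertices contribute the entries of $p=K-q_0e_n$, where $e_n$ is a unit vector.

The products $F_jJZ_j$ in (3) do not contribute. By Lemma 2, the factor $F_j$ in such a term is a constant multiple of a non-empty product of weights. The angles belonging to these weights then cannot acquire the required harmonics.

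Let $p_T$ denote the restriction of $p$ to $T$. Each remaining term is a polynomial in $\Omega$ times factors of two kinds:

* factors $G(p_T\cdot\Omega)$, where $T$ consists of a non-root vertex and its descendants;
* factors $1/(v\cdot\Omega)$, produced by $D^{-1}$ in the coefficient of $\mu^T$ in $h_j$.

We call $v$ a *divisor*. It has the form

$$v=p_T+qe_j,\qquad \emptyset\ne T\subsetneq T_n,\qquad |q|\le|T|, \tag{5}$$

and $j\notin T$ except possibly at the root in Case II. No divisor is proportional to $k$. Indeed, in Case I it has a zero entry in $S$, and in Case II it has both a bounded entry and an entry of order $l$. Thus $C_n(K)$ is rational on $k^\perp$.

For $p$ with positive entries on its support $T$, let $A(p)$ be the analogous sum for the coefficient of $\mu^Te^{ip\cdot\vartheta}$ in $\sum\mu_j\Phi_j$. The terms of $C_n$ whose root has one child and a given $q_0=\pm1$ add up to

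$$-\frac{\xi_n\Omega_n}{2\nu_n^2}\,G(p\cdot\Omega)\,A(p). \tag{6}$$

For one vertex, $A(p_1)=\rho_1^{p_1}/(ip_1)$. For two vertices, the calculation of $\Phi_2'h_2+\Phi_1'h_1$, using $\xi_j\rho_j^{\pm1}=I\mp\nu_j$, gives

$$A(p_1,p_2)=\rho_1^{p_1}\rho_2^{p_2}\left[\frac{G(x_1)\,\Omega_2^2\,(\nu_2x_1-I\Omega_2)}{p_1\nu_2^2\,x_1(x_1^2-\Omega_2^2)}+(1\leftrightarrow2)\right],\qquad x_j=p_j\Omega_j. \tag{7}$$

We also need a residue formula. Let $T\cup\{j\}$ lie in the support of $p$, with $T\neq\emptyset$ and $j\notin T$, and put $k'=p_T-e_j$. Take the terms of $A(p)$ that contain the divisor $k'$ and multiply them by $k'\cdot\Omega$. On the hyperplane $k'\cdot\Omega=0$ their sum is

$$-(p_j+1)\,C_j(k')\,A(p-k'). \tag{8}$$

Here $C_j(k')$ is the Case I coefficient of the resonance $k'$.

To see this, note that these terms are linear in one harmonic of $h_j$, whose singular part is $\delta=-C_j(k')\mu^Te^{ik'\cdot\vartheta}/(ik'\cdot\Omega)$. On the hyperplane, multiplication by $e^{ik'\cdot\vartheta}$ commutes with $D^{-1}$ and $G(-iD)$. So $\delta$ acts in the rest of the recursion as a constant shift of $\vartheta_j$. Such a shift adds $i(p_j+1)\delta$ times the harmonic $p-k'$, which gives (8).

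### 5.2. Resonances with a unit coefficient

Let $k_s=1$. We prove by induction on $s$ that $C_s$ has a pole along a hyperplane of $k^\perp$ at whose generic point the other $C_n$ are regular.

*Let $s=2$ or $3$.* Take a pole $x_*$ of $G$ of least modulus and the hyperplane $\Omega_s=-x_*$. No divisor vanishes identically on it. The only arguments of $G$ that are constant on it are $x_*$, for $T=S\setminus\{s\}$, and $-x_*$, for $T=\{s\}$. The latter is not a pole. By (6), it suffices to show that $A(k_1,\dots,k_{s-1})\not\equiv0$ there.

This is clear for $s=2$. For $s=3$ consider the segment $x_1=tx_*$, $x_2=(1-t)x_*$, $0<t<1$. On it $G(x_1)$ and $G(x_2)$ are finite and non-zero. As a function of $x_1/x_2$, the first term in (7) has exactly one pole, $1/k_2$, and one zero, $I/(\nu_2k_2)$. The second has the pole $k_1$ and the zero $\nu_1k_1/I$. The zero exceeds the pole in the first term and is smaller than the pole in the second. So the terms cannot cancel identically.

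*Let $s\ge4$.* Put $k'=(k_1,\dots,k_{s-2},-1,0)$ and take the hyperplane $k'\cdot\Omega=0$. It passes through the origin, so no factor $G$ is identically infinite on it.

A divisor vanishing on it has the form $v=\alpha k'+\beta k$, where $\beta=v_s$ is an integer. By (5), at most one entry $v_j$ lies outside $\{0,k_j\}$. The first two entries therefore give $\alpha+\beta\in\{0,1\}$.

* If $\alpha+\beta=0$, then $v=\beta(0,\dots,0,k_{s-1}+1,1)$. This requires $T=\{s\}$ and $|q|\ge2$, contrary to (5).
* If $\alpha+\beta=1$, the last two entries are $\beta(k_{s-1}+1)-1$ and $\beta$. Both are exceptional unless $\beta\in\{0,1\}$. The value $\beta=1$ gives $v=k$, which is not a divisor.

Hence $v=k'$. A tree containing this divisor has root $s-1$ or $s$. With root $s-1$, the harmonic $-1$ of $h_{s-1}$ is multiplied by $Z_{s-1}'$ and by a factor independent of $\vartheta_{s-1}$. This cannot give the required harmonic $+1$.

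With root $s$, formulas (6) and (8) give a residue equal to a non-zero constant times $\Omega_sG(-\Omega_s)C_{s-1}(k')$. On our hyperplane $\Omega_s=-(k_{s-1}+1)\Omega_{s-1}$, while $(\Omega_1,\dots,\Omega_{s-1})$ ranges over all of $k'^\perp$. By induction the residue is not identically zero.

### 5.3. Resonances without a unit coefficient

Take a pole $x^*$ of $G$ of greatest modulus and let $\Lambda=\{k\cdot\Omega=0,\ \Omega_s=x^*\}$. If $s=2$, number the junctions so that $k_2>k_1$.

A factor $G(p_T\cdot\Omega)$ can be infinite on all of $\Lambda$ only if $p_T=\beta K+te_s$ with $0<t\le1$. For $T\ne S$ and large $l$ this is impossible, because $p_T$ has a zero entry and an entry of order $l$.

For $T=S$ the argument is $-q_0\Omega_n$ with $|q_0|\le1$. If $n\ne s$, it is zero, or non-constant, or (for $s=2$) larger than $x^*$ in modulus. Only $n=s$, $q_0=-1$ remains. By (6), it suffices to prove that $A(K+e_s)\not\equiv0$ on $\Lambda$.

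Put $K^1=K$. For $2\le r\le s-1$ put $K^r=(K_r+1,K_{r+1},\dots,K_s)$, supported on $\{r,\dots,s\}$. Let $\Lambda_r=\{K^r\cdot\Omega=0,\ \Omega_s=x^*\}$ in the variables $\Omega_r,\dots,\Omega_s$. We prove by descending induction on $r$ that $A(p)\not\equiv0$ on $\Lambda_r$ for $p=K^r+e_s$.

The set $\Lambda_{s-1}$ is a point, at which $x_{s-1}=-K_sx^*$ and $x_s=(K_s+1)x^*$. As $l\to\infty$, the $\Omega_j$ stay bounded and $G(x_j)\to1$. The bracket in (7) is asymptotic to

$$\frac1{\nu_s\,p_{s-1}p_s^2}+\frac1{\nu_{s-1}\,p_sp_{s-1}^2}>0 .$$

Now let $r\le s-2$ and $k'=p_re_r-e_{r+1}$. Then $K^r-k'=K^{r+1}$, so the hyperplane $k'\cdot\Omega=0$ of $\Lambda_r$ projects bijectively onto $\Lambda_{r+1}$.

This hyperplane contains a point at which all $\Omega_j$, $j<s$, are negative multiples of $x^*$. There, each argument of $G$ in $A(p)$ equals $tx^*$, with $t<0$ if $s\notin T$ and $t>1$ if $s\in T$. Thus no factor $G$ is identically infinite.

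A divisor vanishing on the hyperplane has the form $v=\alpha k'+\beta K^r$, so

$$v_r=(\alpha+\beta)p_r,\qquad v_{r+1}=\beta K_{r+1}-\alpha,\qquad v_s=\beta K_s .$$

For large $l$, (5) gives $|\alpha+\beta|\le1$ and $|\beta|\le2$, and leaves three possibilities.

* $v_s=0$. Then $\beta=0$, $T=\{r\}$ and $v=k'$.
* $v_s=K_s+1$. Then $\beta=1+1/K_s$. The entry $v_{r+1}$ is large, so it equals $K_{r+1}$. This gives $\alpha>0$ and $\alpha+\beta>1$, a contradiction.
* $v_s=q\ne0$, with $j=s$ in (5). All entries except $v_r$ are bounded. Hence $T=\{r\}$, $|q|=1$, $v_{r+1}=0$ and $\alpha+\beta=1$. It follows that $K_s=K_{r+1}+1$, which is impossible modulo $l$.

So $k'$ is the only singular divisor. By (8) and (6), the residue is a non-zero constant times $\Omega_{r+1}G(\Omega_{r+1})A(K^{r+1}+e_s)$. By induction it is not identically zero. Theorem 2 is proved. ∎

For each $k$ we have excluded only the non-Diophantine points and the zeros of one rational function. Consequently, for all but countably many $\omega_1$, the width law holds at almost every point of every resonance within the chart $\omega_1=\mathrm{const}$.

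## 6. Effect of the load losses: tori with $N+1$ frequencies

By Theorem 1, a load with fixed $\gamma>0$ allows at most $N$ frequencies at weak coupling. The same bound holds at any coupling for the RC load of [7], whose phase space is $\mathbb T^N\times\mathbb R$. An LC load, or a load with small losses, behaves differently. Put

$$R_n=\eta_n\left(1-\frac{I-\nu_n}{\nu_n}\,\frac{\omega_n^2}{\omega_0^2-\omega_n^2}\right). \tag{9}$$

This is the known small-signal resistance of a junction at the frequency $\omega_0$ [1].

**Theorem 3.** *Let $N\ge2$ and $\gamma=\varepsilon g$ with fixed $g\ge0$. For every small $\varepsilon>0$, system (1) has an $(N+1)$-frequency torus for a set of $\omega$ of positive measure. If $N\ge3$, the same holds in the space of $(\omega_2,\dots,\omega_N)$ for every fixed $\omega_1\notin\omega_0\mathbb Z$ with $R_1\ge0$.*

*Proof.* Put $\varepsilon\dot Q=-a\cos\alpha$ and $\varepsilon\omega_0Q=-a\sin\alpha$. For $a$ in a compact subset of $(0,\infty)$,

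$$\dot\alpha=\omega_0+O(\varepsilon),\qquad \dot a=-\varepsilon\Big(ga\cos^2\alpha+\frac{\cos\alpha}N\sum_n\dot\varphi_n\Big). \tag{10}$$

*Angle variables.* At $\varepsilon=0$ each junction is driven by the current $I+a\cos\alpha$. Omit the index $n$ for the moment. The variable $\zeta=-ie^{i\varphi}$ satisfies the Riccati equation

$$\dot\zeta=i\eta\big[(I+a\cos\alpha)\zeta-\tfrac12\xi(1+\zeta^2)\big].$$

At $a=0$ it has the equilibrium $\zeta=\rho$ with exponent $i\omega$. If $\omega\notin\omega_0\mathbb Z$, the implicit function theorem continues it to an analytic periodic solution $U(\alpha,a)$ in the unit disc for small $a$. Differentiation gives

$$\frac d{dt}\arg\frac{U-\zeta}{1-\bar U\zeta}=W(\alpha,a),\qquad W=\eta(I+a\cos\alpha-\xi\operatorname{Re}U).$$

Let $\Omega(a)$ be the mean of $W$ over $\alpha$. Subtracting the zero-mean primitive of $(W-\Omega)/\omega_0$ from this argument gives an angle $\vartheta$ with $\dot\vartheta=\Omega(a)$. At $a=0$ it equals $\theta$. By the mean value property, the average of $\zeta$ over $\vartheta$ is $U$, so the average of $\dot\varphi$ is $W$.

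For $\varepsilon>0$ we have $\dot\vartheta_n=\Omega_n(a)+O(\varepsilon)$. Together with (10), this is a system of the form in Lemma 1, with $d=N+1$ and $y=a$.

*The averaged equation.* Put $x=\omega_0/\eta$, $\kappa=I-\nu$ and

$$V=\xi(U-\rho)=\sum_{r\ge1}\sum_l(a/2)^rV_{r,l}e^{il\alpha}.$$

The Riccati equation reads $-ix\,\partial_\alpha V=\nu V+a\cos\alpha\,(\kappa+V)-V^2/2$. Writing $V_\pm=V_{1,\pm1}$, we obtain

$$V_\pm=\frac\kappa{\pm x-\nu},\qquad V_{2,\pm2}=\frac{V_\pm(1-V_\pm/2)}{\pm2x-\nu},\qquad V_{2,0}=-\frac{\xi^2}{\nu(x^2-\nu^2)},$$

$$V_{3,\pm1}=\frac{(1-V_\pm)V_{2,0}+(1-V_\mp)V_{2,\pm2}}{\pm x-\nu}.$$

In particular,

$$\Omega(a)=\omega+\frac{\eta\xi^2a^2}{4\nu(x^2-\nu^2)}+O(a^4). \tag{11}$$

The mean of $2W_n\cos\alpha$ is odd in $a$ and equals $R_na+B_na^3+O(a^5)$. Here $R_n=\eta[1-(V_++V_-)/2]$, which agrees with (9), and $B_n=-\eta(V_{3,1}+V_{3,-1})/8$. The averaged equation is

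$$\dot a=-\frac{\varepsilon a}{2N}\big[R+Ba^2+O(a^4)\big],\qquad R=Ng+\sum R_n,\quad B=\sum B_n. \tag{12}$$

Near $\omega_n=2\omega_0$, that is, near $\nu=2x$, both $V_+$ and $V_-$ are negative, and

$$B_n=\frac{\eta\kappa(1-V_-)(1-V_+/2)}{8(x-\nu)^2(\nu-2x)}+O(1).$$

Hence $B_n\to+\infty$ as $\omega_n\downarrow2\omega_0$, while $R_n$ has a finite positive limit.

*Choice of parameters.* Choose $\omega_1,\dots,\omega_{N-2}\notin\omega_0\mathbb Z$ with $R_n\ge0$. On the interval $(0,\omega_0)$, the function $R_{N-1}$ takes every negative value, with non-zero derivative. So for $\omega_N$ near $2\omega_0$, the equation $R=0$ determines $\omega_{N-1}\in(0,\omega_0)$ analytically, and $B_{N-1}$ stays bounded.

Take $\omega_N>2\omega_0$ so close to $2\omega_0$ that $B>0$. Near this parameter point, the bracket in (12) has a simple root $a^2=a_*^2(\omega)$. The root is analytic in $\omega$, vanishes on $R=0$, and is positive where $R<0$. There $a_*$ is an exponentially stable equilibrium of (12).

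*Independence of the frequencies.* Suppose that $c_0\omega_0+\sum c_n\Omega_n(a_*)\equiv0$ on an open set. Since $\Omega_n$ is analytic in $a^2$, the identity extends to the hypersurface $R=0$, where $\Omega_n=\omega_n$.

This hypersurface is not flat. Otherwise, with the other parameters fixed, we would have $\omega_{N-1}=b\omega_N+b'$ on it, and the rational function $R_{N-1}(bt+b')+R_N(t)$ would be constant. Both $R_{N-1}$ and $R_N$ have exactly the finite poles $\pm\omega_0$, so $bt+b'=\pm t$. This contradicts $0<\omega_{N-1}<\omega_N$.

Therefore $c_n=0$ for every $n$ for which $\omega_n$ is varied. If all are varied, then $c_0=0$ too. If $\omega_1$ is fixed, $\Omega_1(a_*)$ is non-constant by (11), so $c_1=c_0=0$. Lemma 1 completes the proof. ∎

Physically, junction $N-1$ acts as a negative resistance and excites the load. Junction $N$ absorbs power near the second harmonic and limits the amplitude before any junction locks.

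For example, take the LC circuit of [7]: $N=3$, $\gamma=0$, $I=1.1$, $\omega_0^2=1.2$, $\xi_n=1$, $\eta_1=1$. Formula (9) gives $R_1\approx0.70>0$. So at every sufficiently small coupling, the plane of resistance ratios contains a set of positive area with the Lyapunov signature $(0,0,0,0,-)$. The conditions $R=0$, $\omega_3=2\omega_0$ locate it near $r_2/r_1\approx2.20$, $r_3/r_1\approx4.78$.

## 7. Chaos at weak coupling

**Theorem 4.** *Let $N\ge2$ and $\gamma=\varepsilon g$ with fixed $g\ge0$. For every small $\varepsilon>0$ there is a non-empty open set of $\omega$ for which (1) has a compact invariant set with positive topological entropy.*

*Proof.* We use the interaction of two resonances, a mechanism familiar from Hamiltonian dynamics [16]. Put $q_1=2$ and $q_2=q$, with $q$ odd and large. Take a small $a_0>0$ and choose $\omega_1,\omega_2$ so that

$$2\Omega_1(a_0)=\omega_0,\qquad q\Omega_2(a_0)=\omega_0+\sqrt\varepsilon\,\delta .$$

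Choose the other parameters away from $\omega_0\mathbb Z$ so that $(\omega_0,\Omega_3(a_0),\dots,\Omega_N(a_0))$ is Diophantine.

Put $\psi_n=q_n\vartheta_n-\alpha$ for $n=1,2$ and $a=a_0+\sqrt\varepsilon\,b$. Use the time $\sqrt\varepsilon\,t$. One averaging step over the remaining $N-1$ angles in (10) gives, up to $O(\sqrt\varepsilon)$,

$$\psi_1'=\chi_1b,\qquad \psi_2'=\delta+\chi_2b,\qquad b'=-\frac{\omega_0}N\Big(\frac{\rho_1^2}2\cos\psi_1+\frac{\rho_2^q}q\cos\psi_2\Big)+O(a_0).$$

By (11),

$$\chi_n=q_n\Omega_n'(a_0)=\frac{\omega_0\xi_n^2a_0}{2\nu_n^4(q_n^2-1)}\,\big(1+O(a_0^2)\big).$$

Set $X=\psi_1+\pi/2$. After rescaling time and choosing $\delta$ accordingly, the limit $a_0\to0$ is

$$X''=-\sin X-\beta\cos\psi_2,\qquad \psi_2'=1+\chi X',$$

where $\beta=2\rho_2^q/(q\rho_1^2)$ and $\chi=O(q^{-2})$. Along the pendulum separatrix, $X_0'=2/\cosh t$, the Melnikov function is

$$\int_{-\infty}^{\infty}X_0'\cos(t+\chi X_0+t_0)\,dt=\frac{2\pi\cos t_0}{\cosh(\pi/2)}+O(\chi).$$

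It has simple zeros. So for large $q$ there is a transverse homoclinic orbit, and an iterate of the return map has a Smale horseshoe [17, Theorems 4.5.3 and 5.3.5]. Fix $q$, and then fix $a_0$ so small that the horseshoe persists. We obtain a rectangle containing two disjoint strips, each mapped strictly across the rectangle.

For small $\varepsilon$, the true return map is continuous, and its slow components are uniformly close to this map for all values of the fast angles. Take any path that crosses the product of the rectangle with $\mathbb T^{N-1}$ in the unstable direction. Over each strip it contains a subpath whose image crosses again.

Nested subpaths realize every sequence of the two symbols, as for the topological horseshoes of [18]. The return times are bounded, so the entropy is positive. The crossing conditions are open in $\omega$. ∎

## 8. Conclusions

A chain of $N\ge2$ junctions with an RLC load has stable quasiperiodic regimes with $d$ frequencies precisely for $1\le d\le N+1$, each on a parameter set of positive measure. The value $N+1$ is attained with an LC or weakly damped load and is impossible with an RC load. The type of external circuit therefore changes the list of possible regimes, which qualifies a conclusion of [7].

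The order of the width of a resonance band depends only on the number of junctions involved and on the presence of a coefficient $\pm1$. For three junctions, the whole web consists of bands of orders $\varepsilon$, $\varepsilon^2$ and $\varepsilon^3$.

These results concern sufficiently weak coupling, with a threshold that in Theorem 2 depends on the resonance and on the point considered. They do not cover the values $\varepsilon=0.3$–$0.7$ used in [7]. The layers of relative width $O(\varepsilon)$ at the band edges are not resolved, and the chaotic sets of Theorem 4 are not shown to be attractors.
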